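# Eells–Sampson type theorems for subelliptic harmonic maps from sub-Riemannian manifolds of arbitrary step

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the heat flow of the horizontal energy on a compact sub-Riemannian manifold of any step, possibly of varying rank, with any smooth measure. For a compact target of non-positive curvature, we prove that the flow converges in $C^\infty$ to an energy minimizer. Convergence was previously known for step-2 manifolds and for tense Riemannian foliations. We also prove global existence and smooth subconvergence under a convexity condition on the universal cover of the target. It holds for all manifolds without focal points and for all metrics $C^1$-close to a negatively curved one. Finally, we obtain a Corlette type theorem for equivariant maps.

## Introduction

In sub-Riemannian geometry, lengths are measured only along a subbundle $H\subset TM$ with a metric $g_H$. The other directions are reached through Lie brackets of sections of $H$, and the length of the brackets needed to span $TM$ is called the step. Riemannian manifolds have step 1, contact manifolds have step 2, and Engel and Martinet structures have step 3.

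Let $M$ be a compact sub-Riemannian manifold with a smooth positive measure $\mu$. A smooth map $f$ from $M$ to a Riemannian manifold $(N,h)$ is *subelliptic harmonic* if it is critical for
$$E_H(f)=\frac12\int_M|df_H|^2\,d\mu ,\tag{0.1}$$
where $df_H=df|_H$. Equivalently, it solves the subelliptic system
$$\tau_H(f)=0.\tag{0.2}$$

These maps were introduced by Jost and Xu [JX], and on CR manifolds by Barletta, Dragomir and Urakawa [BDU]. Continuous weak solutions are smooth by Xu and Zuily [XZ]. For minimizers into metric spaces of non-positive curvature, Hölder continuity is proved in [Jo] and [GJL], and Lipschitz continuity on the Heisenberg group in [AGJ]. These results concern the stationary problem.

The analogue of the Eells–Sampson theorem [ES] concerns the flow
$$\partial_tf=\tau_H(f),\qquad f|_{t=0}=\varphi .\tag{0.3}$$
For compact targets of non-positive curvature, it was established on CR manifolds by Chang and Chang [CC] under an extra hypothesis, and by Ren and Yang [RY] without it. The closest work to ours is that of Dong [Do], where $\mu$ is the volume of a Riemannian extension of $g_H$. Dong proved global existence in every step. He proved uniform convergence when $M$ has step 2 or comes from a tense Riemannian foliation, the two cases in which his Bochner formula bounds the vertical energy for all time. The same two cases appear in the later work [DLY] on maps with potential. Here we remove these restrictions on the source, and we also weaken the curvature hypothesis on the target.

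The paper is arranged as follows. §1 and §2 contain the geometry and linear analysis that we need. In §3 we reduce all derivative estimates for (0.3) to a bound on the modulus of continuity. In §4 we obtain this bound from convex functions on the universal cover $(\widetilde N,\tilde d)$ of the target. We say that a compact manifold $N$ satisfies **condition (C)** if:

- **(C1)** there is a smooth proper convex function $\rho:\widetilde N\to[0,\infty)$ with $\rho\le Ae^{A\tilde d(o,\cdot)}$ for some $A>0$ and $o\in\widetilde N$;
- **(C2)** for all $p\ne q$ in $\widetilde N$ there is a smooth convex function $\psi$ on $\widetilde N$ with $\psi(q)>\psi(p)$.

Condition (C) holds if $N$ has no focal points, in particular if its curvature is non-positive. It also holds on a $C^1$-neighborhood of every negatively curved metric, and such a neighborhood contains metrics with conjugate points. In §5 we prove the following.

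**Theorem A.** *Let $M$ be a compact sub-Riemannian manifold of any step, with any smooth positive measure. Let $N$ be a compact Riemannian manifold satisfying (C).*

1. *For every smooth $\varphi:M\to N$, the flow (0.3) has a unique smooth solution on $M\times[0,\infty)$, and $\sup_t\|f(\cdot,t)\|_{C^k}<\infty$ for all $k$. Every sequence $t_i\to\infty$ has a subsequence along which $f(\cdot,t_i)$ converges in $C^\infty$ to a subelliptic harmonic map homotopic to $\varphi$.*
2. *For every $\Lambda$, the subelliptic harmonic maps with $E_H\le\Lambda$ form a compact subset of $C^\infty(M,N)$.*
3. *Every homotopy class contains a smooth minimizer of $E_H$.*

In §6 we combine these estimates with Hartman's argument [Ha]. The result contains Theorems A, B and C of [Do].

**Theorem B.** *Let $M$ be as in Theorem A, and let $N$ be compact with non-positive sectional curvature. For every smooth $\varphi$, the solution of (0.3) converges in $C^\infty$, as $t\to\infty$, to a subelliptic harmonic map that minimizes $E_H$ in the homotopy class of $\varphi$. For $t\ge t_0>0$, the norm $\|f(\cdot,t)\|_{C^k}$ is bounded in terms of $M,N,k,t_0$ and an upper bound for $E_H(\varphi)$.*

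The method also gives a sub-Riemannian version of the existence theorems of Corlette [Co] and Labourie [La].

**Theorem C.** *Let $M$ be as in Theorem A and let $\widetilde N$ be a Hadamard manifold. Let $\varrho:\pi_1(M)\to\operatorname{Isom}(\widetilde N)$ be a homomorphism whose image fixes no point at infinity. For every smooth $\varrho$-equivariant initial map $\widetilde M\to\widetilde N$, the equivariant flow (0.3) exists for all time. It converges in $C^\infty_{\rm loc}$ to a subelliptic harmonic map that minimizes $E_H$ among equivariant maps.*

The idea of replacing curvature by a convex function on $\widetilde N$ is due to Ding and Lin [DL], who treated Riemannian sources and strictly convex functions of quadratic growth. The blow-up analysis of Lin and Wang [LW] reduces the Riemannian problem to excluding harmonic and quasi-harmonic spheres. Li and Zhu [LZ] excluded the latter under polynomial growth, and Li and Sun [LS] recently did so without a growth condition. We therefore claim no novelty for Riemannian sources. That approach rests on a monotonicity formula, for which we know no substitute on a general sub-Riemannian manifold. Our proof uses neither a monotonicity formula nor a Bochner formula.

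The choice of a good scale in Proposition 4.1 adapts an idea from the regularity theory of Giaquinta–Hildebrandt [GH], Giaquinta–Struwe [GS] and Jost [Jo]. Condition (C2) is akin to the convexity conditions of Kendall [Ke]. Under (C) alone, we do not assert that the limit is independent of the subsequence.

## 1. Sub-Riemannian geometry

Compact manifolds are connected and without boundary. By a *compact sub-Riemannian manifold* we mean a compact $n$-manifold $M$ with a smooth positive measure $\mu$ and smooth vector fields $X_1,\dots,X_m$ whose iterated brackets span every tangent space. The fields need not be independent, and their span may have varying dimension. We write $X_if=df(X_i)$, $Xf=(X_1f,\dots,X_mf)$ and $|df_H|^2=|Xf|^2=\sum_i|X_if|^2$.

**Example 1.1.** Let $(H,g_H)$ be a bracket generating subbundle with a metric. Choose local orthonormal frames $\{e^a_i\}$ over a finite open cover, and subordinate smooth functions $\chi_a$ with $\sum\chi_a^2=1$. The fields $\chi_ae^a_i$ are bracket generating, and they give the usual $|df_H|^2$. So our setting includes that of [Do].

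Put $b_i=\operatorname{div}_\mu X_i$. The adjoint of $X_i$ is $X_i^*=-X_i-b_i$, and the sub-Laplacian is
$$\Delta_H=-\sum_iX_i^*X_i=\sum_i(X_i^2+b_iX_i).$$

The Carnot–Carathéodory distance $d(x,y)$ is the infimum of $\int|a|\,dt$ over curves from $x$ to $y$ with velocity $\sum a_iX_i$. It is finite and induces the topology of $M$, and smooth functions satisfy $|v(x)-v(y)|\le\|Xv\|_\infty d(x,y)$. Let $V(x,r)$ be the measure of the $d$-ball of radius $r$ about $x$. By [NSW] and compactness, there are $C$ and $Q$ such that
$$V(x,\lambda r)\le C\lambda^QV(x,r)\qquad(r>0,\ \lambda\ge1).\tag{1.1}$$
In particular, $V(x,r)\ge cr^Q$ for $r\le1$.

Fix an auxiliary Riemannian metric $g$ with injectivity radius greater than $3$. Its distance satisfies $d_g\le Cd$. The symbol $B(x,r)$ always denotes a $g$-ball. We lift all data to the universal cover $\widetilde M$, and we identify balls of radius at most $3$ with their lifts.

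**Lemma 1.1.** *For every compact $D\subset\widetilde M$ there is a constant $C_D$ with the following property. If $F$ is a smooth map from $\widetilde M$ to a Riemannian manifold $Z$, and $|XF|$ descends to $M$, then*
$$\int_D\int_Dd_Z(F(x),F(y))\,d\mu(x)\,d\mu(y)\le C_D\int_M|XF|\,d\mu .$$

*Proof.* It suffices to bound the integral over a neighborhood of each pair $(x_0,y_0)$. We use two facts from the standard proof of the Chow–Rashevsky theorem [ABB, §3.2]. First, for suitable indices, the map
$$s\mapsto\Psi_s(x_0)=e^{s_nX_{i_n}}\circ\cdots\circ e^{s_1X_{i_1}}(x_0)$$
has rank $n$ at some $\hat s\in\mathbb R^n$. Second, some finite composition $\Psi'$ of flows of the $X_i$ sends $\Psi_{\hat s}(x_0)$ to $y_0$.

Put $\Phi_s=\Psi'\circ\Psi_s$. Then $(x,s)\mapsto(x,\Phi_s(x))$ maps a small product neighborhood $U\times U'$ of $(x_0,\hat s)$ diffeomorphically onto a neighborhood of $(x_0,y_0)$. We may assume that its Jacobian is bounded and that $U$ projects injectively to $M$.

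The points $x$ and $\Phi_s(x)$ are joined by a broken integral curve $\sigma\mapsto\Phi_{s,\sigma}(x)$ of the fields $\pm X_i$, with $\sigma$ in an interval of bounded length. Hence
$$d_Z(F(x),F(\Phi_sx))\le\int|XF|(\Phi_{s,\sigma}x)\,d\sigma .$$
Each $\Phi_{s,\sigma}$ descends to a diffeomorphism of $M$ whose Jacobian is uniformly bounded above and below. Integrating over $U\times U'$ proves the lemma. ∎

## 2. Analysis for hypoelliptic operators

Let $P_t=e^{t\Delta_H}$. Its kernel $K_t(x,y)$ is smooth, symmetric and nonnegative, and $P_t1=1$. We use the following known estimates.

**Theorem 2.1.** (a) ([Hö], [RS]) *There is $\alpha>0$ such that, for all smooth $v$,*
$$\|v\|_{H^\alpha}^2\le C\big(\|Xv\|_{L^2}^2+\|v\|_{L^2}^2\big).$$

(b) ([Sá], [JS]) *For every integer $j\ge0$ and all $0<t\le1$,*
$$K_t(x,y)+\sqrt t\,|X_xK_t(x,y)|\le\frac{C_j}{V(x,\sqrt t)}\Big(1+\frac{d(x,y)^2}t\Big)^{-j}.$$

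By (1.1) we have $V(x,\sqrt t)\le C(1+d(x,y)/\sqrt t)^QV(y,\sqrt t)$. By symmetry, the bound in (b) therefore also holds for $\sqrt t\,|X_yK_t|$. Summing over dyadic annuli gives, for $0<t\le1$,
$$\int_M\Big(1+\frac{d(x,y)}{\sqrt t}\Big)\Big(K_t+\sqrt t\,|X_xK_t|+\sqrt t\,|X_yK_t|\Big)\,d\mu(y)\le C.\tag{2.1}$$
Taking $j=0$, and then $j$ large, we also get
$$K_t\le Ct^{-Q/2},\qquad K_t(x,y)+|X_yK_t(x,y)|\le C_\delta\quad\text{if }d(x,y)\ge\delta .\tag{2.2}$$
Since $XP_tv(x)=\int X_xK_t(x,y)(v(y)-v(x))\,d\mu(y)$, it follows from (2.1) that
$$|v(x)-v(y)|\le a+b\,d(x,y)\ \text{ for all }x,y\quad\Longrightarrow\quad\|XP_tv\|_\infty\le C(at^{-1/2}+b).\tag{2.3}$$
In particular, $\|XP_tv\|_\infty\le Ct^{-1/2}\|v\|_\infty$.

For $x_0\in M$, fix a cutoff $0\le\chi\le1$ that equals $1$ on $B(x_0,\frac12)$ and is supported in $B(x_0,\frac34)$. We choose it with $C^2$ norm bounded independently of $x_0$.

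**Lemma 2.2.** *Let $0<\theta\le1$. Let $w\ge0$ be smooth on $B(x_0,1)\times[t_0-\theta,t_0]$, with $\partial_tw\le\Delta_Hw$.*

(a) *We have $w(x_0,t_0)\le C_\theta\sup_{t}\int_{B(x_0,1)}w(\cdot,t)\,d\mu$.*

(b) *If $w\le1$, then $v=\chi w$, extended by zero, satisfies*
$$v(\cdot,t)\le P_s\big(v(\cdot,t-s)\big)+C\sqrt s\quad\text{on }M,\qquad t_0-\theta\le t-s<t\le t_0 .$$

*Proof.* We have
$$(\partial_t-\Delta_H)(\chi w)\le-2\sum_iX_i\chi\,X_iw-w\Delta_H\chi=2\sum_iX_i^*(wX_i\chi)+w\Delta_H\chi .$$
By Duhamel's formula, $v(x,t)-P_s(v(\cdot,t-s))(x)$ is therefore at most
$$\int_0^s\!\!\int_M\Big(2\sum_iX_i\chi(y)\,X_{i,y}K_\sigma(x,y)+K_\sigma(x,y)\,\Delta_H\chi(y)\Big)w(y,t-\sigma)\,d\mu(y)\,d\sigma .$$
Now (b) follows from (2.1). For (a), take $(x,t,s)=(x_0,t_0,\theta)$ and use (2.2), noting that $\chi$ is constant on $B(x_0,\frac12)$. ∎

Choose finitely many vector fields $Y_a$ that span $TM$ at every point. Put
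$$\langle v,w\rangle_k=\sum_{|I|\le k}\langle Y^Iv,Y^Iw\rangle_{L^2},$$
where $Y^I$ runs over the words in the $Y_a$. The associated norm $\|\cdot\|_k$ is equivalent to the usual $H^k$ norm.

**Lemma 2.3.** *For smooth $v$,*
$$\langle\Delta_Hv,v\rangle_k\le-\tfrac34\|Xv\|_k^2+C\|v\|_k^2,\tag{2.4}$$
$$\|v\|^2_{H^{k+\alpha}}\le C\big(\|Xv\|_k^2+\|v\|_k^2\big).\tag{2.5}$$
*The constant in (2.4) depends on the $X_i$ only through their number and upper bounds for their $C^{k+1}$ norms.*

*Proof.* For $D=Y^I$ with $|I|\le k$, the commutators $[D,X_i]$ and $[D,X_i^*]$ have order at most $k$. Hence
$$\langle DX_i^*X_iv,Dv\rangle=\|DX_iv\|^2+\langle DX_iv,[X_i,D]v\rangle+\langle[D,X_i^*]X_iv,Dv\rangle\ge\|DX_iv\|^2-C\|Xv\|_k\|v\|_k .$$
Summing over $i$ and $I$ gives (2.4). Applying Theorem 2.1(a) to each $Dv$ gives (2.5). ∎

## 3. Subelliptic harmonic maps and their heat flows

Integration by parts shows that the negative $L^2(\mu)$-gradient of $E_H$ is
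$$\tau_H(f)=\sum_i\big(\nabla_{X_i}(X_if)+b_iX_if\big),$$
where $\nabla$ is the pull-back connection. Along (0.3) we therefore have
$$E_H(f(\cdot,t))+\int_0^t\!\!\int_M|\partial_tf|^2\,d\mu\,dt=E_H(\varphi).\tag{3.1}$$
For a smooth function $\psi$ on the target, the chain rule gives
$$(\Delta_H-\partial_t)\psi(f)=\sum_i\operatorname{Hess}\psi(X_if,X_if).\tag{3.2}$$
Thus $\psi(f)$ is a subsolution of the heat equation whenever $\psi$ is convex.

We rewrite the flow as a system for a map $u:M\times[a,b]\to\mathbb R^\ell$,
$$(\Delta_H-\partial_t)u=\mathcal F(u,Xu).\tag{3.3}$$
Here $\mathcal F(z,\xi)$ is a polynomial of degree at most two in $\xi$, with coefficients smooth in $z\in\mathbb R^\ell$. There are two cases.

*Compact targets.* Embed $N$ isometrically in $\mathbb R^\ell$, and let $u$ be $f$ followed by the embedding. By (3.2), equation (3.3) holds with $\mathcal F=\sum_i\mathrm{II}_u(X_iu,X_iu)$, where $\mathrm{II}$ is a smooth extension of the second fundamental form. The $C^k$ norms of $f$ are those of $u$.

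*Equivariant maps.* Let $\widetilde N$ be complete and let $\varrho:\pi_1(M)\to\operatorname{Isom}(\widetilde N)$ be a homomorphism. For an equivariant map $F:\widetilde M\to\widetilde N$, the function $|XF|$ descends to $M$. So $E_H$ is defined, and (3.1) and (3.2) hold.

Embed the bundle $\mathcal N=(\widetilde M\times\widetilde N)/\pi_1(M)$ properly in $\mathbb R^\ell$, and let $I:\widetilde M\times\widetilde N\to\mathbb R^\ell$ be the induced map. Then $u(x,t)=I(x,F(x,t))$ descends to $M$. Let $X_i$ and $\Delta_H$ act on the first variable of $I$, and let the subscript $2$ refer to the second. Along the flow,
$$X_iu=X_iI+d_2I(X_iF),$$
$$(\Delta_H-\partial_t)u=\Delta_HI+\sum_i\Big(2\,d_2(X_iI)(X_iF)+\operatorname{Hess}_2I(X_iF,X_iF)\Big).$$
Since $d_2I$ is injective, the first identity expresses $X_iF$ as an affine function of $X_iu$. The second then takes the form (3.3). Its coefficients are smooth on the closed submanifold $\mathcal N$, and we extend them to $\mathbb R^\ell$.

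In the rest of this section, $u$ is a smooth solution of (3.3) on $M\times[a,b]$ with $|u|\le R$, and $0<\theta\le1$. Constants may depend on $M$, $\mathcal F$ and $R$, but not on $b-a$.

**Proposition 3.1.** *Suppose that $|Xu|\le G$. For each $k\ge1$, the function $y(t)=\|u(\cdot,t)\|_k^2$ satisfies*
$$y'+\|Xu\|_k^2\le C(k,G)(1+y).\tag{3.4}$$
*Moreover, $\|u(\cdot,t)\|_{C^k}\le C(k,G,\theta)$ for $t\ge a+\theta$.*

*Proof.* Moser's estimate [Ta, Ch. 13, §3] states that $\|\mathcal F(w)\|_{H^k}\le C(1+\|w\|_{H^k})$ for smooth $\mathcal F$, with $C$ depending on $\mathcal F$, $k$ and $\|w\|_\infty$. We apply it to $w=(u,Xu)$. Together with (2.4), it gives
$$y'\le-\tfrac32\|Xu\|_k^2+Cy+C\|u\|_k\big(1+\|u\|_k+\|Xu\|_k\big),$$
and (3.4) follows.

By interpolation, $\|u\|_{H^k}^{1+\alpha/k}\le C\|u\|_{H^{k+\alpha}}\|u\|_{L^2}^{\alpha/k}$. As $|u|\le R$, inequality (2.5) yields $y^{1+\alpha/k}\le C(\|Xu\|_k^2+y)$. Combining this with (3.4) and Young's inequality, we obtain
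$$y'\le C-c\,y^{1+\alpha/k}.$$
For large $C'$, the function $C'(1+(t-a)^{-k/\alpha})$ is a supersolution of the corresponding differential equation, so it bounds $y$. Since $k$ is arbitrary, Sobolev embedding completes the proof. ∎

The proof of (3.4) does not use the bracket condition. Its constant depends on the $X_i$ and on the coefficients of $\mathcal F$ only through upper bounds for finitely many derivatives.

**Proposition 3.2.** *There is $\varepsilon_0=\varepsilon_0(M,\mathcal F,R)>0$ with the following property. Suppose that, for some $\delta>0$,*
$$|u(x,t)-u(y,t)|\le\varepsilon_0\qquad\text{whenever }d(x,y)\le\delta,\ t\in[a,b].$$
*Then $|Xu|\le C(\delta,\theta)$ for $t\ge a+\theta$.*

*Proof.* We may assume that $[a,b]=[0,\theta]$. For all $x,y$ we have $|u(x,t)-u(y,t)|\le\varepsilon_0+2R\delta^{-1}d(x,y)$. Also $|\mathcal F|\le C(1+|Xu|^2)$. Duhamel's formula and (2.3) give, for $0<s\le t$,
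$$\|Xu(t)\|_\infty\le C_1\Big(\frac{\varepsilon_0}{\sqrt s}+1+\frac1\delta+\sqrt s\sup_{[t-s,t]}\|Xu\|_\infty^2\Big).\tag{3.5}$$
Here $C_1\ge1$ is independent of $\varepsilon_0$ and $\delta$. Set $\beta=1/(8C_1)$ and $\varepsilon_0=\beta/(4C_1)$.

Let $G=\max_t\sqrt t\,\|Xu(t)\|_\infty$ be attained at $t_0$, and put $\lambda=\|Xu(t_0)\|_\infty\ge G$. If $G\le1$, we are done. Otherwise $s=\beta^2/\lambda^2=\beta^2t_0/G^2\le t_0/2$. So $\|Xu\|^2_\infty\le2\lambda^2$ on $[t_0-s,t_0]$, and (3.5) gives
$$\lambda\le\tfrac14\lambda+C_1(1+\delta^{-1})+\tfrac14\lambda .$$
Hence $G\le2C_1(1+\delta^{-1})$. ∎

## 4. Convex functions and oscillation estimates

**Example 4.1.** Suppose that $N$ has no focal points. This means that $|J|^2$ has positive derivative for $s>0$ whenever $J(s)$ is a nonzero Jacobi field with $J(0)=0$. Then, on $\widetilde N$, each $\exp_p$ is a diffeomorphism and each $\tilde d(p,\cdot)$ is convex. The functions $(1+\tilde d(p,\cdot)^2)^{1/2}$ are smooth and convex, and they verify (C).

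**Example 4.2.** Let $h_0$ be a metric of curvature at most $-1$ on a compact manifold $N$. Let $h$ be any metric for which $S=\nabla^h-\nabla^{h_0}$ satisfies $|S(v,v)|_{h_0}\le|v|_{h_0}^2$. Let $r$ be the $h_0$-distance from $p\in\widetilde N$. Hessian comparison gives
$$\operatorname{Hess}_h(\cosh r)(v,v)=\operatorname{Hess}_{h_0}(\cosh r)(v,v)-d(\cosh r)(S(v,v))\ge(\cosh r-\sinh r)|v|_{h_0}^2\ge0 .$$
Since $h$ and $h_0$ are uniformly equivalent, $(N,h)$ satisfies (C).

This applies to all metrics $C^1$-close to $h_0$. It also applies to every $h=e^{2w}h_0$ with $|dw|_{h_0}\le1$, because then $|S(v,v)|_{h_0}=|dw|_{h_0}|v|^2_{h_0}$.

Such metrics can have conjugate points. Let $r$ now be the distance from an embedded geodesic segment $c$. Take $w=-\lambda r^2/2$ near the middle part of $c$, cut off inside the tube $r\le\lambda^{-2}$, so that $|dw|=O(1/\lambda)$. The middle part of $c$ remains a geodesic, and the curvatures of the planes tangent to it increase by $\lambda$. For large $\lambda$ it contains conjugate points.

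We first show that a solution with values in a fixed compact subset of $\widetilde N$ has a uniform modulus of continuity.

**Proposition 4.1.** *Let $\widetilde N$ satisfy (C2), let $\Omega\subset\widetilde N$ be compact, and let $0<\theta\le1$ and $\varepsilon>0$. There is $\delta=\delta(M,\widetilde N,\Omega,\theta,\varepsilon)>0$ such that every smooth solution $F:B(x_0,1)\times[t_0-\theta,t_0]\to\Omega$ of $\partial_tF=\tau_H(F)$ satisfies*
$$\tilde d(F(x,t_0),F(x_0,t_0))\le\varepsilon\qquad\text{for }d(x,x_0)\le\delta .$$

*Proof.* The set of pairs $(p,q)\in\Omega^2$ with $\tilde d(p,q)\ge\varepsilon/2$ is compact. By (C2), there are smooth convex functions $\psi_1,\dots,\psi_J$ and $\eta>0$ such that, for $p,q\in\Omega$,
$$\psi_j(q)\le\psi_j(p)+\eta\ \text{ for all }j\quad\Longrightarrow\quad\tilde d(p,q)<\varepsilon/2 .\tag{4.1}$$
We may normalize them so that $0\le\psi_j\le1$ on $\Omega$. Take $t_0=0$, and put
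$$v_j=\chi\,\psi_j(F),\qquad a_j(s)=P_s\big(v_j(\cdot,-s)\big)(x_0)\in[0,1].$$

We claim that, for $0<s'\le\theta$, $0\le s\le s'/2$ and all $x\in M$,
$$v_j(x,-s)\le a_j(s')+C_2\Big(\sqrt{s'}+\frac{d(x,x_0)+\sqrt s}{\sqrt{s'}}\Big).\tag{4.2}$$
To see this, let $w=P_{s'-s}(v_j(\cdot,-s'))$. By (3.2) and Lemma 2.2(b), $v_j(\cdot,-s)\le w+C\sqrt{s'}$. By (2.3), $w$ has Lipschitz constant at most $C/\sqrt{s'}$ with respect to $d$. Since $a_j(s')=P_sw(x_0)$, estimate (2.1) gives $|w(x)-a_j(s')|\le C(d(x,x_0)+\sqrt s)/\sqrt{s'}$. This proves (4.2).

Next we choose a scale. Let $\kappa\in(0,\frac12)$ be small, with $\kappa^2\le\theta$. Let $L=\lceil1/\kappa\rceil$ and $s_l=\kappa^{2l}$. The telescoping sum $\sum_{l=1}^L\sum_j(a_j(s_l)-a_j(s_{l+1}))$ is at most $J$. So for some $1\le l\le L$, the numbers $s'=s_l$ and $s=s_{l+1}$ satisfy
$$\sum_j\big(a_j(s')-a_j(s)\big)\le J\kappa .\tag{4.3}$$
Put $e(x)=C_2(2\kappa+\kappa^{-l}d(x,x_0))$. By (4.2), the functions
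$$g_j=a_j(s')+e-v_j(\cdot,-s)$$
are nonnegative on $M$.

Let $\nu$ be the probability measure $K_s(x_0,\cdot)\mu$. Then $\int v_j(\cdot,-s)\,d\nu=a_j(s)$, and $\int d(\cdot,x_0)\,d\nu\le C\kappa^{l+1}$ by (2.1). Together with (4.3), this gives
$$\int_M\Big(d(\cdot,x_0)+\sum_jg_j\Big)d\nu\le C_3\kappa,$$
where $C_3$ depends only on $M$ and $J$. Choose a point $y$ at which the integrand is at most $C_3\kappa$. For small $\kappa$ we have $\chi(y)=1$, so the point $p=F(y,-s)$ satisfies
$$a_j(s')\le\psi_j(p)+C_3\kappa\qquad\text{for all }j .$$

Finally, let $d(x,x_0)\le\delta:=\kappa^{L+1}$. Then $\chi(x)=1$ for small $\kappa$, and (4.2), with $0$ in place of $s$, gives
$$\psi_j(F(x,0))\le a_j(s')+2C_2\kappa\le\psi_j(p)+(C_3+2C_2)\kappa .$$
Fix $\kappa$ so small that also $(C_3+2C_2)\kappa\le\eta$. By (4.1), both $F(x,0)$ and $F(x_0,0)$ lie within $\varepsilon/2$ of $p$. ∎

The next result supplies the compact set $\Omega$.

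**Proposition 4.2.** *Let $N$ be compact and satisfy (C1). Let $f$ be a smooth solution of (0.3) on $M\times[0,T)$ with $E_H(\varphi)\le\Lambda$, and let $0<\theta\le1$ with $2\theta<T$. There is a compact set $\Omega\subset\widetilde N$ such that, for all $x_0\in M$ and $t_0\in[2\theta,T)$, the restriction of $f$ to $B(x_0,1)\times[t_0-\theta,t_0]$ has a lift with values in $\Omega$.*

*If $f$ is independent of $t$, or if $N$ has no focal points, then $\Omega$ depends only on $M,N,\Lambda,\theta$.*

*Proof.* Let $F:\widetilde M\times[0,T)\to\widetilde N$ be a lift of $f$, and let $\Gamma$ be the deck group of $\widetilde N$. Constants in this proof depend only on $M,N,\Lambda$, and on $\theta$ where indicated.

*Step 1: integral bounds.* For $x\in\widetilde M$ and $|t-t'|\le1$ we have
$$\int_{B(x,2)}\int_{B(x,2)}\tilde d(F(y,t),F(z,t'))\,d\mu(y)\,d\mu(z)\le C.\tag{4.4}$$
Indeed, the left side is unchanged by deck transformations of $\widetilde M$, so we may take $x$ in a fixed compact set. The integrand is at most $\tilde d(F(y,t),F(z,t))+|\int_t^{t'}|\partial_tf|(z,\sigma)\,d\sigma|$. Now use Lemma 1.1, (3.1) and the Cauchy–Schwarz inequality.

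For $q\in\widetilde N$, let $\mathcal D(x,t,q)$ be the mean of $\tilde d(F(\cdot,t),q)$ over $B(x,1)$. For $x'\in B(x,1)$ and $|t-t'|\le1$, estimate (4.4) and the triangle inequality give, uniformly in $q$,
$$|\mathcal D(x',t',q)-\mathcal D(x,t,q)|\le C,\tag{4.5}$$
$$\int_{B(x,1)}\big|\tilde d(F(z,t'),q)-\mathcal D(x,t,q)\big|\,d\mu(z)\le C.\tag{4.6}$$
By (4.4), some $z$ satisfies $\mathcal D(x,t,F(z,t))\le C$. Every point of $\widetilde N$ is within $\operatorname{diam}N$ of the orbit $\Gamma o$. Hence
$$\text{for each }(x,t)\text{ there is }\gamma\in\Gamma\text{ with }\mathcal D(x,t,\gamma o)\le C.\tag{4.7}$$

*Step 2: a weighted supremum.* Define
$$W(t)=\sup_{x\in\widetilde M,\ \gamma\in\Gamma}e^{-A\mathcal D(x,t,\gamma o)}\,\rho(\gamma^{-1}F(x,t)).$$
We have $\tilde d(F(x,t),\gamma o)\le\mathcal D(x,t,\gamma o)+\|df(\cdot,t)\|_\infty$. So (C1) shows that $W$ is bounded on compact subintervals of $[0,T)$. We claim that
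$$W(t)\le\tfrac12\sup_{[t-\theta,t]}W+C(\theta)\qquad(\theta\le t<T).\tag{4.8}$$

Fix $x,t,\gamma$. Write $\mathcal D=\mathcal D(x,t,\gamma o)$ and $S=\sup_{[t-\theta,t]}W$. The function $w=\rho(\gamma^{-1}F)$ is a nonnegative subsolution by (3.2). By (4.5),
$$w\le CSe^{A\mathcal D}\qquad\text{on }B(x,1)\times[t-\theta,t].$$
Let $r>0$ and $t'\in[t-\theta,t]$. By (4.6), the set of $z\in B(x,1)$ with $\tilde d(F(z,t'),\gamma o)>\mathcal D+r$ has measure at most $C/r$. On the rest of the ball, $w(z,t')\le Ae^{A(\mathcal D+r)}$ by (C1). Lemma 2.2(a) now gives
$$e^{-A\mathcal D}w(x,t)\le C'_\theta\Big(\frac Sr+e^{Ar}\Big).$$
Choosing $r=2C'_\theta$ proves (4.8).

*Step 3: conclusion.* By (4.8) and local boundedness,
$$\sup_{[0,T)}W\le\max\Big\{\sup_{[0,\theta]}W,\ 2C(\theta)\Big\}.$$
If $f$ is independent of $t$, then so is $W$, and (4.8) gives $W\le2C(\theta)$. Given $(x_0,t_0)$, choose $\gamma$ as in (4.7). By (4.5), $\rho(\gamma^{-1}F)\le C\sup W$ on $B(x_0,1)\times[t_0-\theta,t_0]$. Since $\rho$ is proper, $\gamma^{-1}F$ is the required lift.

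Suppose finally that $N$ has no focal points, and take the same $\gamma$. Let $(x,t)\in B(x_0,1)\times[t_0-\theta,t_0]$. Two applications of (4.5) give $\mathcal D(x,t',\gamma o)\le C$ for $t'\in[t-\theta,t]$. Lemma 2.2(a), applied to the subsolution $(1+\tilde d(F,\gamma o)^2)^{1/2}$, then gives $\tilde d(F(x,t),\gamma o)\le C(\theta)$. ∎

## 5. Existence of subelliptic harmonic maps

### 5.1 Short-time existence

In the setting of [Do], short-time existence for compact targets is proved there by heat kernel iteration. The following argument covers both cases of §3.

**Proposition 5.1.** *For every smooth initial map, (0.3) has a unique smooth solution on a maximal interval $[0,T)$. If $T<\infty$, then $\|u(\cdot,t)\|_{C^k}$ is unbounded as $t\to T$ for some $k$.*

*Proof.* For $0<\varepsilon\le1$, adjoin the fields $\sqrt\varepsilon\,Y_a$ to the $X_i$. The flow for the enlarged family is the harmonic map heat flow of a Riemannian metric on $M$, with an additional linear first-order term. By the classical theory of such parabolic systems (cf. [ES], [Hm]), it has a smooth solution $u^\varepsilon$, which persists as long as it is bounded in $C^1$.

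Fix $k_0>n/2+1$. As long as $\|u^\varepsilon\|_{k_0}^2\le\|u(\cdot,0)\|_{k_0}^2+1$, the solution is bounded in $C^1$. Then (3.4) holds for the enlarged family for every $k$, with constants independent of $\varepsilon$. The case $k=k_0$ shows that this situation persists on an interval $[0,\delta]$ independent of $\varepsilon$. The other values of $k$ bound all spatial derivatives on that interval, and the equation bounds the time derivatives. A subsequence therefore converges smoothly to a solution of (0.3).

If $w$ is the difference of two smooth solutions of (3.3), then on compact time intervals
$$\frac d{dt}\|w\|_{L^2}^2+2\|Xw\|_{L^2}^2\le C\int_M|w|(|w|+|Xw|)\,d\mu .$$
Young's and Gronwall's inequalities give uniqueness. If $T<\infty$ and all $C^k$ norms stay bounded, the solution extends smoothly to $t=T$ and can be restarted there. This contradicts maximality. ∎

### 5.2 Long-time existence

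**Theorem 5.2.** *Let $N$ be compact and satisfy (C). Let $f$ be a smooth solution of (0.3) on $M\times[0,T)$ with $E_H(\varphi)\le\Lambda$, and let $0<\theta\le1$ with $4\theta<T$. Then, for every $k$,*
$$\sup_{4\theta\le t<T}\|f(\cdot,t)\|_{C^k}<\infty .$$
*If $f$ is independent of $t$, or if $N$ has no focal points, the bound depends only on $M,N,k,\theta,\Lambda$.*

*Proof.* Take $\Omega$ from Proposition 4.2, and apply Proposition 4.1 with the $\varepsilon_0$ of Proposition 3.2. Euclidean distances between values of $u$ are at most the distances between their lifts. So there is $\delta>0$ such that $|u(x,t)-u(y,t)|\le\varepsilon_0$ for $d(x,y)\le\delta$ and $t\ge2\theta$. Proposition 3.2 bounds $|Xu|$ for $t\ge3\theta$. Proposition 3.1 then bounds all derivatives for $t\ge4\theta$. The constants depend on $f$ only through $\Omega$. ∎

By Proposition 5.1, the flow into such a target exists for all time.

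### 5.3 Eells–Sampson type results

*Proof of Theorem A.* (1) Global existence, uniqueness and the $C^k$ bounds have just been proved. The function $t\mapsto\int_M|\partial_tf|^2d\mu$ is integrable by (3.1), and it has bounded derivative by the $C^k$ bounds. It therefore tends to zero. By the Arzelà–Ascoli theorem, every sequence $t_i\to\infty$ has a subsequence along which $f(\cdot,t_i)$ converges in $C^\infty$. The limit satisfies $\tau_H=0$. It is homotopic to $\varphi$ because uniformly close maps into $N$ are homotopic.

(2) A subelliptic harmonic map is a time-independent solution of the flow. Theorem 5.2 bounds its $C^k$ norms in terms of $\Lambda$. The conditions $\tau_H=0$ and $E_H\le\Lambda$ are closed in $C^\infty$.

(3) Let $\varphi_j$ be a minimizing sequence of smooth maps in the given class. By (1) and (3.1), there are subelliptic harmonic maps $f_j$ in the class with $E_H(f_j)\le E_H(\varphi_j)$. By (2), a subsequence converges in $C^\infty$. Its limit lies in the class and is a minimizer. ∎

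**Remark 5.1.** By (1) and (2), only finitely many homotopy classes contain a smooth map with $E_H\le\Lambda$.

## 6. Hartman type results

We use two standard facts about a Hadamard manifold $\widetilde N$. The function $\tilde d^{\,2}$ is smooth and convex on $\widetilde N\times\widetilde N$, and $|J|^2$ is convex for every Jacobi field $J$.

*Proof of Theorem B.* By Example 4.1, Theorem A applies. The asserted derivative bounds follow from Theorem 5.2. Choose $t_i\to\infty$ such that $f(\cdot,t_i)\to f_\infty$ in $C^\infty$, with $f_\infty$ subelliptic harmonic.

Let $r_0$ be the injectivity radius of $N$. The function $d_N^2$ is smooth and convex on $\{d_N<r_0\}\subset N\times N$, and the pair $(f,f_\infty)$ solves the flow in $N\times N$. By (3.2), $w=d_N^2(f,f_\infty)$ is a subsolution as long as $w<r_0^2$. This inequality holds at $t=t_i$ for large $i$. By the maximum principle and continuity in $t$, it persists, and
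$$\sup_Mw(\cdot,t)\le\sup_Mw(\cdot,t_i)\qquad(t\ge t_i).$$
So $f(\cdot,t)\to f_\infty$ uniformly as $t\to\infty$. The $C^k$ bounds improve this to convergence in $C^\infty$.

Let $f'$ be a smooth map homotopic to $f_\infty$. Lifting a homotopy to $\widetilde N$ and straightening it gives a smooth geodesic homotopy $f_s$ from $f_\infty$ to $f'$. Each $s\mapsto X_if_s(x)$ is a Jacobi field, so $E_H(f_s)$ is convex in $s$. Its derivative vanishes at $s=0$. Hence $E_H(f')\ge E_H(f_\infty)$. ∎

*Proof of Theorem C.* Let $F$ be the maximal solution given by Proposition 5.1, defined on $[0,T)$. Fix $0<\theta\le1$ with $4\theta<T$, and fix $o\in\widetilde N$. Let $\Sigma$ be a finite generating set of $\pi_1(M)$. Let $D_0\subset\widetilde M$ be a compact set that projects onto $M$. Let $D$ be a compact set containing the $2$-neighborhoods of $D_0$ and of all $\sigma D_0$, $\sigma\in\Sigma$.

By Lemma 1.1 and (3.1), for each $t$ there is $q_t\in\widetilde N$ with
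$$\int_D\tilde d(F(\cdot,t),q_t)\,d\mu\le C.$$
By equivariance,
$$\tilde d(\varrho(\sigma)q_t,q_t)\le\tilde d(q_t,F(y,t))+\tilde d(F(\sigma y,t),q_t).$$
Integrating in $y$ over a unit ball centered in $D_0$ gives $\tilde d(\varrho(\sigma)q_t,q_t)\le C$ for all $\sigma\in\Sigma$. If the $q_t$ were unbounded, a subsequence would converge to a point at infinity fixed by every $\varrho(\sigma)$. This is excluded by hypothesis. Hence $\int_D\tilde d(F(\cdot,t),o)\,d\mu\le C$ for all $t$.

Apply Lemma 2.2(a) to $(1+\tilde d(F,o)^2)^{1/2}$. For $t\ge\theta$, it shows that $F(\cdot,t)$ maps the $1$-neighborhood of $D_0$ into a fixed compact set $\Omega$. In particular, the associated solution $u$ of (3.3) is bounded.

Since $\widetilde N$ satisfies (C2) and $I$ is Lipschitz on compact sets, Proposition 4.1 gives the hypothesis of Proposition 3.2 for $t\ge2\theta$. Propositions 3.2 and 3.1 then bound all derivatives of $u$ for $t\ge4\theta$. So $T=\infty$. As in the proof of Theorem A, the maps $F(\cdot,t_i)$ converge in $C^\infty_{\rm loc}$, for some $t_i\to\infty$, to an equivariant subelliptic harmonic map $F_\infty$.

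The function $\tilde d^{\,2}(F,F_\infty)$ descends to a subsolution on $M$, so its maximum is non-increasing and tends to zero. With the derivative bounds, this gives smooth convergence as $t\to\infty$. The geodesic homotopy from $F_\infty$ to any smooth equivariant map is equivariant. Convexity of $E_H$ along it shows that $F_\infty$ is a minimizer. ∎

**Remark 6.1.** Take $\widetilde N=SL(r,\mathbb C)/SU(r)$. The stabilizers of points at infinity are proper parabolic subgroups. So Theorem C gives a subelliptic harmonic metric on every irreducible flat $SL(r,\mathbb C)$-bundle over a compact sub-Riemannian manifold.
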